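\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Hcb}{\mathrm{H}_{\mathrm{cb}}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\alt}{\mathrm{alt}}
\newcommand{\wt}{\widetilde}

\title{A Short Computation of the Bounded Cohomology of\\ Automorphism Groups of Regular Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
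\maketitle

\begin{abstract}
Zhao determined the continuous bounded cohomology of the automorphism group of a regular tree, in every positive degree and for every irreducible unitary representation. We give a short proof of his theorem. From degree two on, the boundary complex of Burger and Monod turns out to be either zero or the equivariant cochain complex of a finite simplex. The proof relies neither on the classification of the unitary dual nor on the character theory of symmetric groups.
\end{abstract}

\section{Introduction}

This paper concerns the continuous bounded cohomology of $G=\Aut(T)$, where $T$ is the $(q+1)$-regular tree and $2\le q<\infty$. With trivial coefficients it vanishes in positive degrees, by Bucher and Monod \cite{BuM19}. On the other hand, Monod and Shalom \cite{MS04} constructed non-zero classes of degree two with unitary coefficients. Zhao \cite{Zha25} then obtained the complete answer for irreducible representations. Throughout, unitary representations are continuous and act on separable Hilbert spaces; separability is automatic for the irreducible ones.

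\begin{main}[Zhao]
There are pairwise inequivalent irreducible unitary representations $\pi_2,\pi_3,\dots$ of $G$ such that, for every irreducible unitary representation $(\pi,\cH)$ and every $n\ge1$,
\[
\dim\Hcb^n(G,\cH)=
\begin{cases}
1&\text{if $n=2$ and $\pi\simeq\pi_k$ for some $k\ge 2$,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{main}

We give a simpler proof of this result, together with its four refinements from \cite{Zha25}. Stating them requires some vocabulary.

Write $G(X)$ for the pointwise stabilizer of a set $X$ of vertices. A subtree is \textbf{complete} if it is a single vertex or if all its degrees are $1$ or $q+1$. Let $\cM_\pi$ be the set of finite complete subtrees $S$ that are minimal under inclusion subject to $\cH^{G(S)}\neq0$.

\begin{defn}
Let $S$ be a finite complete subtree of diameter at least $2$. Its \textbf{interior} $S^\circ$ is the subtree formed by its vertices of degree $q+1$. We call $S$ a \textbf{spider} if $S^\circ$ is one vertex, and a \textbf{centipede} if $S^\circ$ is a segment with at least two vertices.
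\end{defn}

This agrees with the definition by heads in \cite{Zha25}: in diameter at least $3$, the heads of $S$ correspond to the leaves of $S^\circ$.

\begin{mainthm}\label{A}
If $(\pi,\cH)$ is irreducible and some member of $\cM_\pi$ is neither a spider nor a centipede, then $\Hcb^n(G,\cH)=0$ for every $n\ge1$.
\end{mainthm}

Let $S$ be finite and complete, of diameter at least $2$, and let $K$ be its setwise stabilizer, so that $\Aut(S)=K/G(S)$. A unitary representation $\omega$ of $\Aut(S)$ is \textbf{non-degenerate} if, for each maximal proper complete subtree $S'$ of $S$, the subgroup $G(S')\le K$ fixes no non-zero vector. We write $\Ind_S\omega$ for the unitary representation of $G$ induced from $\omega$, viewed as a representation of $K$.

\begin{mainthm}\label{B}
Let $S$ be a spider or a centipede of diameter $k$, and let $x,y\in S$ be at distance $k$. Let $Q\le\wt Q\le\Aut(S)$ be the pointwise and setwise stabilizers of $\{x,y\}$. For every non-degenerate irreducible representation $(\omega,V)$ of $\Aut(S)$,
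\[
\Hcb^2(G,\Ind_S\omega)\simeq V^Q/V^{\wt Q},
\]
and this space has dimension at most $1$. The other positive degrees vanish.
\end{mainthm}

\begin{mainthm}\label{C}
For $S$ as in Theorem~\ref{B}, exactly one equivalence class $\omega_k$ of non-degenerate irreducible representations satisfies $\Hcb^2(G,\Ind_S\omega_k)\neq0$, and $\Ind_S\omega_k\simeq\pi_k$.
\end{mainthm}

The Monod--Shalom cocycle $c^k$ takes values in the space $\ell^2_\alt(\Sigma_k)$ of antisymmetric $\ell^2$-functions on oriented segments of length $k$.

\begin{mainthm}\label{D}
The representation $\pi_k$ occurs in $\ell^2_\alt(\Sigma_k)$, and the orthogonal projection of $c^k$ to it generates $\Hcb^2(G,\pi_k)$.
\end{mainthm}

Like \cite{Zha25}, we work with alternating cochains on the boundary of $T$. The proof is shorter for three reasons.
\begin{enumerate}[nosep]
\item From degree two on, the values of a cochain are orthogonal to every vector fixed by the pointwise stabilizer of an edge. This settles all spherical and special representations at once. Models of these representations, smooth vectors and the Lebesgue differentiation theorem are not needed.
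\item For the remaining representations, the complex is isomorphic, from degree two on, to the equivariant cochain complex of the simplex on the leaves of any $S\in\cM_\pi$. Since a simplex is acyclic, one argument treats all degrees and all shapes of $S$.
\item We define $\pi_k$ directly, as a space of harmonic functions on segments. A unique continuation lemma then replaces the Gelfand pairs, character formulas and dimension counts of \cite{Zha25}, and treats spiders and centipedes together.
\end{enumerate}
The one substantial result that we quote is the boundary resolution of Burger and Monod (Theorem~\ref{BM}), which is also the starting point of \cite{Zha25}.

Several ideas come from earlier work, although we prove each in the form that we use. Lemma~\ref{flip} is a version of Zhao's flipping lemma. The count of subtrees through a median in Theorem~\ref{finite}, the idea behind Lemma~\ref{support}, and the evaluation map in the proof of Theorem~\ref{B} are also his \cite[\S6]{Zha25}. The results of Section~\ref{sec:rep} are due to Ol'shanskii \cite{Ol77}; see also \cite[Ch.~III]{FTN91}, and \cite{Mon26} for a recent use of the same pruning argument. Lemma~\ref{one} is a case of double ergodicity \cite[\S11.2]{Mon01}, proved by Mautner's argument. Our construction of $\pi_k$ imitates that of the special representations \cite[\S III.2]{FTN91}. Harmonic functions on paths of a fixed length were used by Broussous \cite{Bro07} for $\mathrm{PGL}_2$ of a local field.

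\medskip
\noindent\textbf{Outline of the paper.} Sections~\ref{sec:trees}--\ref{sec:coh} contain the preliminaries on trees, representations and bounded cohomology. Section~\ref{sec:proof} proves Theorem~\ref{A} and the formula of Theorem~\ref{B}. Section~\ref{sec:explicit} constructs $\pi_k$ and completes the proofs of Theorems~\ref{B} and~\ref{C} and of the Main Theorem. Theorem~\ref{D} is proved in Section~\ref{sec:MS}.

\section{Notation and Preliminaries on Trees}\label{sec:trees}

Subtrees are non-empty and are identified with their vertex sets. We write $[a,b]$ for the oriented segment from $a$ to $b$. The group $G$ is transitive on the oriented segments of each length.

Deleting an edge splits $T$ into two \textbf{half-trees}. The \textbf{root} of a half-tree $A$ is the endpoint of the deleted edge that lies in $A$, and $\partial A\subset\partial T$ is the set of ends of $A$. The compact group
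\[
R_A:=G(T\setminus A)
\]
is the automorphism group of the rooted tree $A$. It fixes the root and is transitive on $\partial A$. In a unitary representation $\pi$, we write $P_A$ for the orthogonal projection onto the $R_A$-fixed vectors. It is given by averaging over $R_A$, and $P_A\pi(r)=P_A$ for $r\in R_A$.

Let $S$ be a finite complete subtree of diameter at least $2$. We always denote its setwise stabilizer by $K$ and its set of leaves by $\Lambda$. Since $S$ is the $1$-neighbourhood of $S^\circ$, the group $K$ is also the setwise stabilizer of $S^\circ$. The maximal proper complete subtrees of $S$ are obtained by deleting $q$ leaves with a common neighbour. They contain $S^\circ$, so their pointwise stabilizers lie in $K$.

The components of $T\setminus S^\circ$ are half-trees $A_a$, with roots $a\in\Lambda$, and $A_a\cap S=\{a\}$. Consequently,
\begin{equation}\label{miss}
R_A\le G(S)\quad\text{for every half-tree $A$ disjoint from $S^\circ$.}
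\end{equation}
We define a $K$-equivariant map $\rho\colon\partial T\to\Lambda$ by $\rho(\xi)=a$ for $\xi\in\partial A_a$. It is applied to tuples coordinatewise.

\section{Unitary Representations of $\Aut(T)$}\label{sec:rep}

Let $(\pi,\cH)$ be a non-zero unitary representation. Pointwise stabilizers of balls form a basis of neighbourhoods of the identity. Averaging a unit vector over a sufficiently small one gives a non-zero fixed vector, so $\cM_\pi\ne\varnothing$. In the rest of this section, $S$ is finite and complete, of diameter at least $2$.

\begin{lem}\label{prune}
Let $V\subset\cH^{G(S)}$ be a closed $K$-invariant subspace that is non-degenerate as a representation of $\Aut(S)$.
\begin{enumerate}[nosep,label=\textup{(\roman*)}]
\item If a subtree $X$ does not contain $S^\circ$, there is a half-tree $B$ disjoint from $X$ such that $R_B\le K$ and $P_BV=0$.
\item $V$ is orthogonal to $\cH^{G(gS)}$ for every $g\in G\setminus K$.
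\end{enumerate}
\end{lem}

\begin{proof}
(i) Choose $y\in S^\circ$ as far from $X$ as possible. Then $y\notin X$; let $B$ be the half-tree with root $y$ that is disjoint from $X$. Its other vertices are farther from $X$ than $y$ is, so $B\cap S^\circ=\{y\}$. Hence $R_B$ fixes $S^\circ$ pointwise, which gives $R_B\le K$ and $P_BV\subset V$.

The $q$ neighbours of $y$ in $B$ are leaves of $S$. Delete them to obtain a maximal proper complete subtree $S'$. Any $g\in G(S')$ fixes the edge bounding $B$, so it agrees on $B$ with some $r\in R_B$. Then $r^{-1}g$ fixes $B\cup S'\supset S$ pointwise. Thus $G(S')\subset R_B\,G(S)$, and $G(S')$ fixes every vector of $P_BV$. Non-degeneracy gives $P_BV=0$.

(ii) The trees $S^\circ$ and $gS^\circ$ are distinct and have the same size, so (i) applies to $X=gS^\circ$. By \eqref{miss} we have $R_B\le G(gS)$. Hence $\cH^{G(gS)}$ lies in the image of $P_B$, while $V$ lies in its kernel.
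\end{proof}

\begin{prop}\label{decomp}
If $\pi$ is irreducible and $S\in\cM_\pi$, then $V:=\cH^{G(S)}$ is non-degenerate and
\[
\cH=\bigoplus_{gK\in G/K}\pi(g)V\qquad\text{(orthogonal Hilbert sum).}
\]
\end{prop}

\begin{proof}
Non-degeneracy is the minimality of $S$. The summands $\pi(g)V=\cH^{G(gS)}$ are orthogonal by Lemma~\ref{prune}(ii), and their closed span is non-zero and invariant.
\end{proof}

The next corollary serves only to express Theorems~\ref{B} and~\ref{C} in terms of $\omega$.

\begin{cor}\label{dictionary}
Up to equivalence, $\omega\mapsto\Ind_S\omega$ is a bijection from the non-degenerate irreducible representations of $\Aut(S)$ to the irreducible representations $\pi$ of $G$ with $S\in\cM_\pi$. Its inverse is $(\pi,\cH)\mapsto\cH^{G(S)}$.
\end{cor}

\begin{proof}
Proposition~\ref{decomp} says that such a $\pi$ is induced from $\cH^{G(S)}$, which must therefore be irreducible. Conversely, let $(\omega,V)$ be non-degenerate and irreducible, and let $\cH=\bigoplus\pi(g)V$ be the space of $\pi=\Ind_S\omega$. By Lemma~\ref{prune}(ii), $\pi(g)V\perp\cH^{G(S)}$ for $g\notin K$. So $\cH^{G(S)}=V$, and $S\in\cM_\pi$ by non-degeneracy. A non-zero closed invariant subspace contains a vector not orthogonal to $V$. Averaging it over $G(S)$ gives a non-zero vector of $V$. The subspace therefore contains $V$ and equals $\cH$.
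\end{proof}

\section{Continuous Bounded Cohomology}\label{sec:coh}

All coboundaries below are given by $df(x_0,\dots,x_n)=\sum_j(-1)^jf(x_0,\dots,\widehat{x_j},\dots,x_n)$.

\begin{thm}[{\cite[Theorem 2]{BM02}, \cite[Theorem 7.5.3]{Mon01}}]\label{BM}
Let $L$ be a locally compact second countable group and $H\le L$ a closed amenable subgroup. For every separable unitary representation $\cH$ of $L$, the cohomology of the complex $L^\infty_\alt((L/H)^{*+1},\cH)^L$ of equivariant alternating function classes is isomorphic to $\Hcb^*(L,\cH)$, naturally in $\cH$.
\end{thm}

The cited statements concern amenable actions, and the action on $L/H$ is amenable by \cite[Proposition 4.3.2]{Zim84}. The theorem applies to the homogeneous $G$-space $\partial T$, since the stabilizer of an end is amenable \cite[\S I.8]{FTN91}.

Let $D_{n+1}\subset(\partial T)^{n+1}$ be the set of tuples of distinct ends. For a unitary representation $(\pi,\cH)$ of $G$, put
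\[
C^n:=\{f\colon D_{n+1}\to\cH \;:\; f\text{ is bounded, alternating and $G$-equivariant}\}.
\]

\begin{cor}\label{pointwise}
The complex $(C^*,d)$ computes $\Hcb^*(G,\cH)$.
\end{cor}

\begin{proof}
The set $D_{n+1}$ is conull, since the visual measures have no atoms. If $A_0,\dots,A_n$ are disjoint half-trees, then $\prod R_{A_i}$ is transitive on $\prod\partial A_i$. So the $G$-orbits in $D_{n+1}$ are open. In particular there are countably many, each has positive measure, and every $f\in C^n$ is continuous. Two equivariant maps on $D_{n+1}$ that agree almost everywhere agree at a point of each orbit, hence everywhere.

Conversely, let $F$ be an equivariant $L^\infty$-class and $\xi\in D_{n+1}$. The class of $g\mapsto\pi(g)^{-1}F(g\xi)$ on $G$ is invariant under left translations, so it is a constant $v$. Right translation by the stabilizer of $\xi$ shows that this stabilizer fixes $v$. Thus $g\xi\mapsto\pi(g)v$ is an equivariant representative of $F$ on the orbit $G\xi$, and $\|v\|\le\|F\|_\infty$. If $F$ is alternating, so is the resulting map on $D_{n+1}$, by the uniqueness above. Hence $C^*$ is the complex of Theorem~\ref{BM}.
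\end{proof}

\begin{lem}\label{one}
We have $C^1=0$. Hence $\Hcb^1(G,\cH)=0$, and $\Hcb^2(G,\cH)$ is the space of cocycles in $C^2$.
\end{lem}

\begin{proof}
Let $f\in C^1$ and let $\eta,\eta'$ be ends different from $\xi$. Choose a half-tree $A$ with $\eta,\eta'\in\partial A$ and $\xi\notin\partial A$, and choose $r\in R_A$ with $r\eta=\eta'$. Let $t$ translate along the geodesic from $\xi$ to $\eta$, towards $\eta$. Then $t$ fixes $v=f(\xi,\eta)$, and $t^mrt^{-m}\in R_{t^mA}$ tends to the identity as $m\to\infty$. Therefore
\[
\|f(\xi,\eta')-f(\xi,\eta)\|=\|\pi(r)v-v\|=\|\pi(t^mrt^{-m})v-v\|\longrightarrow0 .
\]
So $f$ does not depend on its second variable. Being alternating, it does not depend on its first either, and it is zero.
\end{proof}

\section{Proof of Theorems \ref{A} and \ref{B}}\label{sec:proof}

In this section $(\pi,\cH)$ is irreducible and $S\in\cM_\pi$.

\subsection{Flipping Two Ends}

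\begin{lem}\label{flip}
Let $f\in C^n$ and $\xi\in D_{n+1}$. If $A$ is a half-tree and $\partial A$ contains at least two of the $\xi_i$, then $P_Af(\xi)=0$.
\end{lem}

\begin{proof}
Since the $\xi_i$ are distinct, only finitely many half-trees inside $A$ have two or more of them as ends. Take a minimal one and delete its root. Each of the $q$ remaining half-trees has at most one $\xi_i$ as an end, and two of them, say $B$ and $B'$, have exactly one, say $\xi_i$ and $\xi_j$.

Choose an isomorphism of rooted trees $B\to B'$ sending $\xi_i$ to $\xi_j$. Let $r$ act by this isomorphism on $B$, by its inverse on $B'$, and trivially elsewhere. Then $r\in R_A$ exchanges $\xi_i$ and $\xi_j$ and fixes the other entries of $\xi$. Thus $\pi(r)f(\xi)=-f(\xi)$, and applying $P_A$ gives $P_Af(\xi)=-P_Af(\xi)$.
\end{proof}

\subsection{The Spherical and Special Cases}

\begin{prop}\label{edge}
If $S$ is a vertex or an edge, then $C^n=0$ for every $n\ge2$.
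\end{prop}

\begin{proof}
There are non-zero vectors $w$ fixed by $G(e)$ for some edge $e$. By irreducibility, as $e$ varies, they span a dense subspace. Take such a $w$, and let $f\in C^n$ and $\xi\in D_{n+1}$. Since $n+1\ge3$, one of the two half-trees determined by $e$, say $A$, has at least two of the $\xi_i$ as ends. As $R_A\le G(e)$, Lemma~\ref{flip} gives
\[
\langle f(\xi),w\rangle=\langle P_Af(\xi),w\rangle=0 .
\]
Hence $f(\xi)=0$.
\end{proof}

\subsection{The Cuspidal Case}

Now suppose that $S$ has diameter at least $2$. Let $V=\cH^{G(S)}$, and let $p$ be the orthogonal projection onto $V$. The equivariant cochains of the simplex with vertex set $\Lambda$ are
\[
C^n_S:=\{\phi\colon\Lambda^{n+1}\to V\;:\;\phi\text{ is alternating and $K$-equivariant}\}.
\]
This complex is exact in positive degrees. Indeed, the usual cone operator
\[
h\phi(a_1,\dots,a_n):=\frac1{|\Lambda|}\sum_{a\in\Lambda}\phi(a,a_1,\dots,a_n)
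\]
maps $C^n_S$ to $C^{n-1}_S$ and satisfies $dh+hd=\mathrm{id}$ on $C^n_S$ for $n\ge1$.

\begin{thm}\label{finite}
For $n\ge2$, the formula $f_S(\rho(\xi))=pf(\xi)$ defines an isomorphism $f\mapsto f_S$ from $C^n$ onto $C^n_S$. These isomorphisms commute with $d$.
\end{thm}

\begin{proof}
Every tuple in $\Lambda^{n+1}$ is of the form $\rho(\xi)$ with $\xi\in D_{n+1}$. We check that $pf(\xi)$ depends only on $\rho(\xi)=(a_0,\dots,a_n)$. If some leaf $a$ is repeated, then $pf(\xi)=pP_{A_a}f(\xi)=0$ by \eqref{miss} and Lemma~\ref{flip}. If the $a_i$ are distinct, then the subgroup $\prod R_{A_{a_i}}$ of $G(S)$ is transitive on the possible $\xi$, and $p\pi(g)=p$ for $g\in G(S)$. So $f_S$ is well defined. It is alternating, and it is $K$-equivariant because $p$ and $\rho$ are. Clearly $(df)_S=d(f_S)$.

If $f_S=0$, then $p\pi(g)^{-1}f(\xi)=pf(g^{-1}\xi)=0$ for all $g$ and $\xi$. So $f=0$ by Proposition~\ref{decomp}.

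For surjectivity, take $\phi\in C^n_S$ and set
\[
f(\xi):=\sum_{gK\in G/K}\pi(g)\,\phi\bigl(\rho(g^{-1}\xi)\bigr).
\]
Each term depends only on the coset $gK$. If it is non-zero, then $g^{-1}\xi_0,g^{-1}\xi_1,g^{-1}\xi_2$ are ends of three different components of $T\setminus S^\circ$, so their median lies in $S^\circ$. Thus $gS$ contains the median of $\xi_0,\xi_1,\xi_2$. The number $N$ of translates of $S$ through a given vertex is finite and independent of the vertex. Hence the sum has at most $N$ non-zero terms, and $\|f(\xi)\|\le N\max\|\phi\|$. The map $f$ is alternating and $G$-equivariant by construction, and $f_S=\phi$ by Proposition~\ref{decomp}.
\end{proof}

\begin{lem}\label{support}
We have $C^0_S=0$. If $\phi\in C^1_S$ and $\phi(a,b)\neq0$, then $S$ is a spider or a centipede, and $[a,b]$ realizes its diameter.
\end{lem}

\begin{proof}
Let $\phi\in C^n_S$, and suppose that the convex hull $X$ of the leaves $a_0,\dots,a_n$ does not contain $S^\circ$. Take $B$ as in Lemma~\ref{prune}(i). The group $R_B\le K$ fixes every $a_i$, so
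\[
\phi(a_0,\dots,a_n)=P_B\,\phi(a_0,\dots,a_n)=0 .
\]
For $n=0$ this always applies. For $n=1$ it applies unless $S^\circ\subset[a,b]$. In that case $S^\circ$ is exactly the set of inner vertices of $[a,b]$.
\end{proof}

\begin{cor}\label{answer}
We have $\Hcb^n(G,\cH)=0$ for $n\ge3$, and $\Hcb^2(G,\cH)\simeq C^1_S$.
\end{cor}

\begin{proof}
The first claim follows from Theorem~\ref{finite} and the exactness of $C^*_S$. By Lemma~\ref{one} and Theorem~\ref{finite}, $\Hcb^2(G,\cH)$ is the space of cocycles in $C^2_S$. By exactness this is $dC^1_S$, and $d$ is injective on $C^1_S$ because $C^0_S=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Degree one is Lemma~\ref{one}. For $n\ge2$, choose $S\in\cM_\pi$ that is neither a spider nor a centipede. If it is a vertex or an edge, apply Proposition~\ref{edge}. Otherwise $C^1_S=0$ by Lemma~\ref{support}, and Corollary~\ref{answer} applies.
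\end{proof}

Let $S$ be a spider or a centipede of diameter $k$. We call an oriented segment \textbf{diametral} if it has length $k$ and lies in $S$; equivalently, its set of inner vertices is $S^\circ$. Since $G$ is transitive on oriented segments of length $k$, the group $K$ is transitive on the diametral ones.

\begin{proof}[Proof of Theorem~\ref{B}, apart from the dimension bound]
By Corollary~\ref{dictionary}, the results above apply to $\Ind_S\omega$, and $\cH^{G(S)}=V$. It remains to identify $C^1_S$. By Lemma~\ref{support}, its elements are the alternating equivariant maps on the single orbit of $(x,y)$, extended by zero. So $\phi\mapsto\phi(x,y)$ identifies $C^1_S$ with the subspace of $V^Q$ on which the non-trivial element of $\wt Q/Q\simeq\mathbb Z/2\mathbb Z$ acts by $-1$. This subspace is a complement of $V^{\wt Q}$ in $V^Q$.
\end{proof}

\section{Explicit Constructions}\label{sec:explicit}

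\subsection{Harmonic Functions on Segments}

Fix $k\ge2$. Let $\Sigma_k$ be the set of oriented segments $s=(x_0,\dots,x_k)$, and let $\bar s$ be the reverse of $s$. Let $\cU_k$ be the space of all $u\in\ell^2(\Sigma_k)$ such that
\begin{equation}\label{harm}
u(\bar s)=-u(s)\qquad\text{and}\qquad\sum_{z}u(x_0,\dots,x_{k-1},z)=0
\end{equation}
for every $s=(x_0,\dots,x_k)$. Here $z$ runs over the $q$ neighbours of $x_{k-1}$ other than $x_{k-2}$. We define $\pi_k$ to be the representation of $G$ on $\cU_k$ by translations.

Let $S$ be a spider or a centipede of diameter $k$, and let $W\subset\cU_k$ consist of the functions supported on the diametral segments of $S$. Each $s\in\Sigma_k$ is diametral in exactly one translate of $S$. Each equation in \eqref{harm} involves only segments with the same set of inner vertices. Hence
\begin{equation}\label{sumW}
\cU_k=\bigoplus_{gK\in G/K}\pi_k(g)W .
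\end{equation}

Consider the graph whose edges are the pairs of leaves of $S$ at distance $k$. It is complete on $q+1$ vertices if $k=2$, and complete bipartite on $q+q$ vertices if $k\ge3$. By \eqref{harm}, $W$ is the cycle space of this graph: it consists of the antisymmetric functions on oriented edges that sum to zero at each vertex. Since $q\ge2$, the graph has a cycle, so $W\neq0$.

\begin{lem}[Unique continuation]\label{unique}
Let $X$ be a finite subtree. If $u\in\cU_k$ is fixed by $G(X)$ and vanishes on every $s\in\Sigma_k$ contained in $X$, then $u=0$.
\end{lem}

\begin{proof}
It suffices to show that the hypotheses persist when an adjacent vertex $z$ is added to $X$, since such additions exhaust $T$. Invariance clearly persists. Up to reversal, a new segment has the form $s=(x_0,\dots,x_{k-1},z)$ with all $x_i\in X$. Consider the sum in \eqref{harm}. The terms whose last vertex lies in $X$ vanish. The others all equal $u(s)$, because $G(X)$ is transitive on the neighbours of $x_{k-1}$ outside $X$. So $u(s)=0$.
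\end{proof}

\begin{prop}\label{irred}
The representations $\pi_k$, $k\ge2$, are irreducible and pairwise inequivalent. Moreover, $\dim\cU_k^{G(s)}=1$ for $s\in\Sigma_k$, the tree $S$ belongs to $\cM_{\pi_k}$, and $\cU_k^{G(S)}=W$.
\end{prop}

\begin{proof}
By Lemma~\ref{unique}, the map $u\mapsto u(s)$ is injective on $\cU_k^{G(s)}$. By transitivity on $\Sigma_k$, every non-zero closed invariant subspace contains some $u$ with $u(s)\ne0$. Averaging $u$ over $G(s)$ does not change this value. So $\cU_k^{G(s)}$ is a line contained in every non-zero closed invariant subspace, and $\pi_k$ is irreducible.

By Lemma~\ref{unique} again, $\cU_k^{G(X)}=0$ whenever $X$ is a subtree of diameter less than $k$. Thus $k$ is the least length of a segment whose pointwise stabilizer fixes a non-zero vector, which proves inequivalence.

A complete subtree containing a diametral segment of $S$ contains all of $S$. So the proper complete subtrees of $S$ have diameter less than $k$. As $0\neq W\subset\cU_k^{G(S)}$, we get $S\in\cM_{\pi_k}$. Comparing \eqref{sumW} with Proposition~\ref{decomp} gives $\cU_k^{G(S)}=W$.
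\end{proof}

\subsection{Existence and Uniqueness}

\begin{thm}\label{classify}
Let $\pi$ be irreducible, and suppose that $\cM_\pi$ contains a spider or a centipede $S$ of diameter $k$. Then $C^1_S$ has dimension $1$ if $\pi\simeq\pi_k$, and is zero otherwise.
\end{thm}

\begin{proof}
Suppose that $0\ne\phi\in C^1_S$. For $v\in V$, define a function $Jv$ on diametral segments by
\[
Jv([a,b]):=\langle v,\phi(a,b)\rangle .
\]
It is antisymmetric. Moreover $\sum_{b\in\Lambda}\phi(a,b)=0$, because $h\phi\in C^0_S=0$, and only diametral segments contribute to this sum by Lemma~\ref{support}. So $Jv\in W$. The linear map $J\colon V\to W$ is bounded, $K$-equivariant and non-zero. By Proposition~\ref{decomp} and \eqref{sumW}, the rule $\pi(g)v\mapsto\pi_k(g)Jv$ extends it to a bounded non-zero intertwiner $\cH\to\cU_k$. Schur's lemma gives $\pi\simeq\pi_k$.

Now let $\pi=\pi_k$, so that $V=W$. Let $p$ also denote the orthogonal projection $\ell^2(\Sigma_k)\to W$. Put
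\begin{equation}\label{phik}
\phi_k(a,b):=p\bigl(\delta_{[a,b]}-\delta_{[b,a]}\bigr)
\end{equation}
if $[a,b]$ is diametral, and $\phi_k(a,b):=0$ otherwise. Then $\phi_k\in C^1_S$. It is non-zero because $W\neq0$ and $\langle u,\phi_k(a,b)\rangle=2u([a,b])$ for $u\in W$ and $[a,b]$ diametral.

Finally, fix a diametral segment $s=[x,y]$. Any $\phi\in C^1_S$ is determined by $\phi(x,y)$, and this vector is fixed by $G(s)\le K$. So $\dim C^1_S\le\dim\cU_k^{G(s)}=1$.
\end{proof}

\begin{proof}[Proof of the Main Theorem and of Theorems~\ref{B} and~\ref{C}]
Let $\pi$ be irreducible and choose $S\in\cM_\pi$. By Lemma~\ref{one}, Proposition~\ref{edge} and Corollary~\ref{answer}, the only positive degree that can be non-zero is $n=2$. If $\Hcb^2(G,\cH)\neq0$, then $S$ is a spider or a centipede by Theorem~\ref{A}, and $\pi\simeq\pi_k$ for some $k$ by Corollary~\ref{answer} and Theorem~\ref{classify}. Conversely, these two results and Proposition~\ref{irred} show that the $\pi_k$ are irreducible and pairwise inequivalent, with $\dim\Hcb^2(G,\cU_k)=1$. This proves the Main Theorem, and with it the dimension bound in Theorem~\ref{B}.

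Theorem~\ref{C} follows from Theorem~\ref{classify} and Corollaries~\ref{answer} and~\ref{dictionary}, with $\omega_k$ the representation of $\Aut(S)$ on $W$.
\end{proof}

\begin{rmk}
For $k=2$, the cycle space $W$ consists of the antisymmetric matrices of size $q+1$ with zero row sums. This is the exterior square of the standard representation of $\mathrm{Sym}(q+1)$. For $k\ge3$, it consists of the $q\times q$ matrices with zero row and column sums, and the exchange of the two extremities of $S$ acts by minus the transpose. These are the representations found in \cite[\S7]{Zha25}.
\end{rmk}

\section{The Monod--Shalom Cocycle}\label{sec:MS}

For distinct ends $\xi,\eta$, let $\alpha(\xi,\eta)$ be the function $\sum_s(\delta_s-\delta_{\bar s})$ on $\Sigma_k$, where $s$ runs over the segments of length $k$ on the geodesic from $\xi$ to $\eta$, oriented in that direction. Up to a sign convention, the cocycle of \cite{MS04} is $c^k=d\alpha$. In $c^k(\xi_0,\xi_1,\xi_2)$ all segments cancel except those having the median as an inner vertex. So $c^k$ is a bounded cocycle with values in $\ell^2_\alt(\Sigma_k)$.

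\begin{proof}[Proof of Theorem~\ref{D}]
By definition $\cU_k\subset\ell^2_\alt(\Sigma_k)$. Let $P$ be the orthogonal projection onto $\cU_k$. The projection $pP=p$ onto $W$ depends only on the values of a function on the diametral segments of $S$. Such a segment $[a,b]$ lies on the geodesic from $\xi$ to $\eta$, oriented in that direction, exactly when $\rho(\xi)=a$ and $\rho(\eta)=b$. By \eqref{phik}, it follows that
\[
(Pc^k)_S=d\phi_k .
\]
This is non-zero, since $d$ is injective on $C^1_S$. By Lemma~\ref{one}, the class of $Pc^k$ is non-zero, so it spans the line $\Hcb^2(G,\cU_k)$.
\end{proof}

\end{document}
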